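\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs,cite,algorithm,algorithmic}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\def\x{\mathbf{x}} \def\y{\mathbf{y}} \def\z{\mathbf{z}} \def\a{\mathbf{a}}
\def\u{\mathbf{u}} \def\v{\mathbf{v}} \def\w{\mathbf{w}} \def\h{\mathbf{h}}
\def\r{\mathbf{r}} \def\g{\mathbf{g}} \def\A{\mathbf{A}} \def\Y{\mathbf{Y}}
\def\W{\mathbf{W}} \def\I{\mathbf{I}} \def\X{\mathbf{X}} \def\bxi{\boldsymbol{\xi}}
\def\E{\mathbb{E}} \def\P{\mathbb{P}} \def\C{\mathbb{C}}
\DeclareMathOperator{\supp}{supp} \DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ph}{ph} \DeclareMathOperator{\hard}{hard}
\DeclareMathOperator{\sgn}{sgn} \DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Sparse Phase Retrieval for Every Energy Profile:\\ An Algorithm and Matching Barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}
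\maketitle

\begin{abstract}
How many magnitude-only Gaussian samples does an efficient algorithm need to recover a given $k$-sparse signal $\x\in\C^n$? We show that the answer is governed by one explicit number $\Psi\in[1,k^2]$, computed from the sorted magnitudes of $\x$. A two-stage thresholding algorithm recovers $\x$ from $O(\min\{n,\,k+\Psi\log n\})$ samples. It knows neither $k$ nor the magnitudes, and no condition is placed on the smallest entry. The bound is never worse than those of Subspace Phase Retrieval and its successors. It is polynomially better for a range of power laws, and it is $O(k+\log n)$ for geometric decay. We also prove lower bounds for each individual magnitude profile. The term $k$ is necessary for every decoder. For $k\le n^{1/2-\epsilon}$, the term $\Psi\log n$ is sharp up to a constant factor for low-degree tests. For all $k$, the bound is sharp up to logarithmic factors for statistical query algorithms.
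\end{abstract}

\begin{IEEEkeywords}
Phase retrieval, sparsity, sampling complexity, low-degree polynomials, statistical queries.
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{O}{ptical} detectors record the intensity of a wave and lose its phase. The resulting inverse problem is to find $\x\in\C^n$, up to a global phase, from
\begin{equation}\label{eq:model}
y_i=|\a_i^*\x|,\quad i=1,\dots,m,\qquad\text{that is,}\qquad \y=|\A\x|.
\end{equation}
For Gaussian $\a_i$, polynomial-time recovery is possible with $m=O(n)$ \cite{CL,TWF}. If $\x$ has only $k$ nonzero entries, $O(k\log n)$ samples determine it stably \cite{EM}, but the standard efficient methods use $O(k^2\log n)$ \cite{LV,CLM,SPARTA}.

This gap narrows when the entries have unequal sizes, as Jagatap and Hegde observed for power laws \cite{CoPRAM}. Let $\rho_1\ge\dots\ge\rho_k>0$ be the nonzero values of $|x_j|^2/\|\x\|^2$. We call this list the \emph{profile} of $\x$, and write
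\begin{equation}
H_p=\rho_1+\dots+\rho_p,\qquad T_p=\rho_p+\dots+\rho_k
\end{equation}
for its head and tail energies. The works \cite{HWF,CJF,ESP} led to the sampling complexity $O(k\rho_1^{-1}\log n)$. Xu, Dong and Wang \cite{SPR} introduced Subspace Phase Retrieval (SPR). With $\bar s=\min\{p:H_p\ge0.999\}$, their main theorem gives recovery when $\rho_k\gtrsim1/k$ and
\begin{equation}\label{eq:spr}
m\gtrsim\max\{\bar s^2\log(n/\bar s),\ k\log^3k,\ k\log n,\ \sqrt k\log^3n\}.
\end{equation}
The best order of magnitude known to us is that of generalized Exponential Spectral Pursuit (gESP), by Xu, Zhang and Wang \cite{gESP}:
\begin{equation}\label{eq:gesp}
m\gtrsim\min_{q\le k}\ \max\{q^2/H_q^2,\ k/H_q\}\,\log n.
\end{equation}
Later work studies the constant in the screening step \cite{XE}. For the related problem of sparse principal component analysis (PCA), Xu, Wang and Eldar \cite{SEP} obtained
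\begin{equation}\label{eq:sep}
m\gtrsim\max_{p\le k}\ (p/H_p^2)\,\log n.
\end{equation}

Evidence of hardness has centered on flat signals, whose nonzero entries have comparable sizes. It includes statistical query (SQ) bounds \cite{WYW,Chen} and a reduction from a variant of planted clique for noisy samples \cite{BB}. Arpino and Venkataramanan \cite{AV} proved a low-degree bound for $m=o(k^2/\log n)$ that covers noiseless real samples.

In this paper we treat upper and lower bounds together, one profile at a time. The relevant quantity is
\begin{equation}\label{eq:Psi}
\Psi=\max_{1\le p\le k}\frac{T_p}{\rho_pH_p}.
\end{equation}
Informally, when the $p$th largest entry is sought, the energy $H_p$ serves as a phase reference and the energy $T_p$ acts as noise. Our results are as follows.
\begin{itemize}
\item \emph{Recovery.} A polynomial-time algorithm succeeds with
\begin{equation}\label{eq:ours}
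m=O\big(\min\{n,\ k+\Psi\log n\}\big)
\end{equation}
samples ({\bf Theorem~\ref{thm:main}}). This is never worse than \eqref{eq:spr}, \eqref{eq:gesp} or \eqref{eq:sep}. For $\rho_p\propto p^{-1/2}$, it replaces $k^2\log n$ in \eqref{eq:spr} and $k^{4/3}\log n$ in \eqref{eq:gesp} by $k\log n$. For $\rho_p\propto2^{-p}$ it gives $k+\log n$, whereas all the bounds above are at least $k\log n$.

\item \emph{Sharpness.} For every profile with $k\le n^{1/2-\epsilon}$, low-degree tests need $\Omega(\Psi\log n)$ samples ({\bf Theorem~\ref{thm:ld}}). The two theorems also give matching trade-offs between samples and running time or degree. For every profile with $k\le n/2$, an SQ algorithm with polynomially many queries needs an oracle of sample size $\Omega(\min\{n,\Psi\}/\log^2n)$ ({\bf Theorem~\ref{thm:sq}}). Every decoder needs $k-1$ samples ({\bf Proposition~\ref{prop:dim}}).
\end{itemize}
Theorems~\ref{thm:ld} and~\ref{thm:sq} are unconditional, but they concern restricted models of computation. They do not rule out all polynomial-time algorithms.

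Several ingredients come from earlier work. Our initialization is a truncated power method \cite{TP,CJF} whose support grows. The growing support and the energy invariant used to analyze it are due to \cite{SEP}, and exhaustive search for a small seed comes from \cite{DKWB,HSV}. The second stage is an amplitude-flow step as in \cite{SPARTA}, with a threshold proportional to the residual as in \cite{StOMP,CLM}. Isometry conditions relative to a fixed index set appear in \cite{VL}, and our linearization follows an idea of \cite{Wal}. Signal-dependent bounds for linear measurements are studied in \cite{WZY}. The lower bounds use the frameworks of \cite{Hop,KWB,FGRVX} and the Hermite analysis of single-index models in \cite{DPLB}.

Section~\ref{sec:results} gives the algorithm and the theorems, Section~\ref{sec:analysis} proves them, and Sections~\ref{sec:disc} and~\ref{sec:conc} compare them with earlier bounds and list what is left open. Three technical propositions are proved in the Appendix. Table~\ref{tab:not} collects the notation.

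\begin{table}[h]
\centering
\caption{Notation}\label{tab:not}
\begin{tabular}{ll}
\toprule
$\v_S$ & $\v$ with the entries outside $S$ set to zero\\
$\A_S$, $\A_{B,S}$ & submatrix with columns $S$; with rows $B$ and columns $S$\\
$\mathcal C(\v,s)$ & indices of the $s$ entries of $\v$ of largest modulus\\
$\hard_\theta(\v)$ & $\v$ with the entries of modulus at most $\theta$ set to zero\\
$\ph(b)$ & $b/|b|$, with $\ph(0)=0$; applied entrywise to vectors\\
$\dist(\z,\x)$ & $\min_{|\lambda|=1}\|\z-\lambda\x\|$\\
$\|X\|_s$ & $(\E|X|^s)^{1/s}$, for a random variable $X$\\
$c$, $C$ & positive constants, absolute unless stated otherwise\\
\bottomrule
\end{tabular}
\end{table}

\section{Phase Retrieval via Profile-Adaptive Thresholding}\label{sec:results}

\subsection{Preliminaries}
Throughout, $n\ge2$, the signal $\x$ is fixed with exactly $k\ge1$ nonzero entries, and the $\a_i$ are independent with law $\mathcal{CN}(\mathbf0,\I_n)$. The rows of $\A$ are the $\a_i^*$. We put $H_0=0$, and $H_p=1$ for $p>k$.

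An integer $\ell\ge1$ will control the running time. Define
\begin{equation}
\psi_\ell(p)=\frac{T_p}{\rho_pH_{\max\{p,\ell\}}},\qquad
\Psi_\ell=\max_{p\le k}\psi_\ell(p),\qquad
m_\ell=k+\max_{p\le k}\psi_\ell(p)\log\frac{en}{p}.
\end{equation}
Then $\Psi_1=\Psi$ and $\log(en)\le m_\ell\le k+\Psi_\ell\log(en)$. Since $H_{\max\{p,\ell\}}\le\ell H_p$, we have $\Psi_\ell\ge\max\{1,\Psi/\ell\}$. Moreover $\Psi_k=\max_pT_p/\rho_p\le k$, and for $\|\x\|=1$,
\begin{equation}\label{eq:tail}
\sum_{j:\,|x_j|\le\theta}|x_j|^2\le\Psi_k\,\theta^2\qquad\text{for all }\theta\ge0.
\end{equation}
Indeed, a nonzero left side equals $T_p$ for the first $p$ with $\rho_p\le\theta^2$.

Let $L(s)=s\log(en/s)$, which increases on $[1,n]$. For a small absolute constant $c_0\le1$, let
\begin{equation}\label{eq:f}
f=\max\{s\in\{1,\dots,n\}:\ L(s)\le c_0m\}.
\end{equation}

\subsection{The Algorithm}
The initialization compares the samples in pairs. With $m'=\lfloor m/2\rfloor$, set
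\begin{equation}\label{eq:Y}
\Y=\frac1{m'}\sum_{i=1}^{m'}\sgn(y_{2i-1}-y_{2i})\,\big(\a_{2i-1}\a_{2i-1}^*-\a_{2i}\a_{2i}^*\big).
\end{equation}
The second stage uses the residual
\begin{equation}
\r(\z)=\y\odot\ph(\A\z)-\A\z,
\end{equation}
where $\odot$ is the entrywise product.

\begin{algorithm}[h]
\caption{\textsc{Profile-Adaptive Thresholding}}\label{alg}
\begin{algorithmic}[1]
\STATE \textbf{Input}: $\A$, $\y$, $\ell$. Compute $f$ from \eqref{eq:f}.
\STATE $s\gets\min\{\ell,f\}$ if $f<n$, and $s\gets n$ if $f=n$.
\STATE \textbf{Seed}: $\v\gets\arg\max\{\v^*\Y\v:\ \|\v\|=1,\ \|\v\|_0\le s\}$.
\WHILE{$s<f$}
\STATE \textbf{Grow}: $s\gets\min\{2s,f\}$; $\v\gets(\Y\v)_{\mathcal C(\Y\v,s)}$; normalize $\v$.
\ENDWHILE
\STATE $\z^0\gets\|\y\|\,\v/\sqrt m$.
\FOR{$t=0,1,2,\dots$}
\STATE $\theta_t\gets2\|\r(\z^t)\|/\sqrt{mf}$ if $f<n$, and $\theta_t\gets0$ if $f=n$.
\STATE \textbf{Refine}: $\z^{t+1}\gets\hard_{\theta_t}\big(\z^t+\A^*\r(\z^t)/m\big)$.
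\ENDFOR
\end{algorithmic}
\end{algorithm}

For $f<n$, the seed requires at most $n^\ell$ eigenvalue problems of size at most $\ell$. For $f=n$, it requires one problem of size $n$. Every later step costs $O(mn)$ operations.

Note that $f$ may be much smaller than $k$. The second stage does not limit the size of the support. It limits only the number of \emph{wrong} indices, and this is why fewer than $k\log n$ samples can suffice.

\subsection{Main Results}
We analyze the two stages separately and then combine them.

\begin{thm}[Initialization]\label{thm:init}
For every $\eta\in(0,1)$ and every sufficiently small $c_0$, depending on $\eta$, there is $C=C(\eta,c_0)$ with the following property. If $m\ge C\min\{n,m_\ell\}$, then with probability at least $1-n^{-2}/2$ the $f$-sparse vector $\z^0$ satisfies $\dist(\z^0,\x)\le\eta\|\x\|$.
\end{thm}

\begin{thm}[Refinement]\label{thm:ref}
There are absolute constants $\eta,c_1>0$ with the following property. Suppose that $c_0\le c_1$, that $k\le c_0m$, and that $f=n$ or $f\ge1000\Psi_k$. With probability at least $1-Ce^{-cm}$, simultaneously for all $f$-sparse $\z^0$ with $\dist(\z^0,\x)\le\eta\|\x\|$,
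\[
\dist(\z^t,\x)\le(3/4)^t\dist(\z^0,\x)\qquad\text{for all }t\ge0.
\]
\end{thm}

\begin{thm}[Overall condition]\label{thm:main}
There are absolute constants $c_0,C>0$ such that the following holds for all $n$, $\ell$ and $\x\ne\mathbf0$. If
\begin{equation}
m\ge C\min\{n,m_\ell\},
\end{equation}
and in particular if $m\ge C(k+\Psi_\ell\log(en))$, then with probability at least $1-n^{-2}$,
\[
\dist(\z^t,\x)\le(3/4)^t\|\x\|\qquad\text{for all }t\ge0.
\]
\end{thm}

Taking $\ell=1$ gives \eqref{eq:ours}. Once the error is below half the smallest nonzero modulus, the $k$ largest entries of $\z^t$ give $\supp(\x)$ exactly.

We turn to lower bounds. The term $k$ is forced by dimension.

\begin{prop}\label{prop:dim}
Fix $\A$, a support of size $k$, and nonzero magnitudes on it. Let the phases be independent and uniform. If $m<k-1$, every measurable decoder recovers $\x$ up to global phase with probability zero.
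\end{prop}

For the other term, fix any profile and any $\ell$, and let $p$ maximize $\psi_\ell$. We reveal the $p-1$ largest entries and hide the others. Put $N=n-p+1$ and
\begin{equation}\label{eq:ens}
\x=(\x_{\rm h},\sqrt{T_p}\,\u),\qquad \x_{\rm h}=(\sqrt{\rho_1},\dots,\sqrt{\rho_{p-1}}).
\end{equation}
The unit vector $\u\in\C^N$ carries the magnitudes $\sqrt{\rho_j/T_p}$, $p\le j\le k$, at uniformly random distinct positions and with independent uniform phases. Every such $\x$ has the prescribed profile.

Split $\a=(\a_{\rm h},\a_{\rm t})$ in the same way, and consider
\begin{equation}\label{eq:null}
y=\big|\a_{\rm h}^*\x_{\rm h}+\sqrt{T_p}\,\tau\big|.
\end{equation}
Let $P_\u$ be the law of $(\a,y)$ when $\tau=\a_{\rm t}^*\u$. This is the model \eqref{eq:model}. Let $Q$ be the law when $\tau\sim\mathcal{CN}(0,1)$ is independent of $\a$. For $m$ samples, write $\mathbf P=\E_\u P_\u^{\otimes m}$ and $\mathbf Q=Q^{\otimes m}$.

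For $m>2k$, exact recovery yields a test between $\mathbf P$ and $\mathbf Q$: check whether the output is $k$-sparse and fits the data. Under $\mathbf Q$, the vector $\y$ has a density given $\A$, while $\{|\A\z|:\|\z\|_0\le k\}$ is a finite union of Lipschitz images of $\mathbb R^{2k}$. Hence almost surely no $k$-sparse vector fits.

A \emph{statistic of degree $D$} is a real polynomial of total degree at most $D$ in the real and imaginary parts of $\a_{1,\rm t},\dots,\a_{m,\rm t}$. Its coefficients may be arbitrary square-integrable functions of $\y$ and $\a_{1,\rm h},\dots,\a_{m,\rm h}$. In particular, any preprocessing of $\y$ is allowed.

\begin{thm}[Low-degree barrier]\label{thm:ld}
There is an absolute $c>0$ with the following property. Let $\epsilon>0$, $n^\epsilon\ge4$ and $k\le n^{1/2-\epsilon}$. For any profile and any $\ell\ge1$, suppose that
\begin{equation}\label{eq:ldhyp}
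D\le c\epsilon\,\ell\log n,\qquad m\le\frac{c\epsilon\,\Psi_\ell\log n}{\log(2+\ell/\Psi_\ell)}.
\end{equation}
Then every statistic $g$ of degree $D$ satisfies
\[
(\E_{\mathbf P}g-\E_{\mathbf Q}g)^2\le4n^{-\epsilon}\Var_{\mathbf Q}g.
\]
\end{thm}

When $\ell\le\Psi_\ell$, which includes $\ell=1$, the denominator in \eqref{eq:ldhyp} is at most $\log3$. The threshold $\Psi_\ell\log n$ is then the one in Theorem~\ref{thm:main}. Also, if $\epsilon$ is fixed and $m=o(\Psi\log n)$, we may let $\ell\to\infty$ slowly, because $\Psi_\ell\ge\max\{1,\Psi/\ell\}$. The conclusion then holds for some $D$ with $D/\log n\to\infty$. This is the usual low-degree evidence against polynomial time \cite{Hop,KWB}.

The last theorem concerns recovery itself and allows $k$ up to $n/2$. The oracle $\mathrm{VSTAT}(M)$ of \cite{FGRVX}, for $M\ge1$, models an average over $M$ samples. Given a measurable query $q(\a,y)\in[0,1]$ with mean $\bar q$, it may return any number within $\max\{1/M,\sqrt{\bar q(1-\bar q)/M}\}$ of $\bar q$.

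\begin{thm}[SQ barrier]\label{thm:sq}
Take any profile with $k\le n/2$, and draw $\x$ from \eqref{eq:ens} with $\ell=1$. There is a $\mathrm{VSTAT}(M)$ oracle for which every randomized algorithm making at most $N_q\ge1$ adaptive queries finds $\supp(\x)$ with probability at most
\[
\frac2n+6N_q\exp\Big(-c\sqrt{\min\{n,\Psi\}/M}\Big).
\]
\end{thm}

For $k>n/2$, Proposition~\ref{prop:dim} already matches \eqref{eq:ours}.

\section{Analysis}\label{sec:analysis}
The algorithm commutes with positive scaling, so we take $\|\x\|=1$.

\subsection{Proof of Theorem~\ref{thm:init}}
We use the following standard consequence of Bernstein's inequality and a $1/4$-net of the sphere \cite[Secs.~2.8, 4.2, 4.4]{Ver}.

\begin{lem}\label{lem:conc}
Let $\X_1,\dots,\X_N$ be i.i.d.\ Hermitian or real symmetric $d\times d$ matrices. Suppose the subexponential norm of $\v^*\X_1\v$ is bounded by an absolute constant for all unit $\v$. For $t>0$, with probability at least $1-2e^{-t}$,
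\[
\Big\|\frac1N\sum_i\X_i-\E\X_1\Big\|\le C\Big(\sqrt{\frac{d+t}N}+\frac{d+t}N\Big).
\]
\end{lem}

The next lemma shows that $f$ is large enough.

\begin{lem}\label{lem:f}
Let $K\ge1$, $C'\ge2K/c_0$ and $m\ge C'\min\{n,m_\ell\}$. Then $f$ is well defined, $k\le c_0m$, and $H_f\ge1-1/K$. If $f<n$, then $m\ge C'm_\ell$ and $f\ge K\Psi_k$.
\end{lem}
\begin{proof}
Both $L(1)$ and $k$ are at most $\min\{n,m_\ell\}\le c_0m$. If $f=n$ there is nothing more to prove. Otherwise $c_0m<L(n)=n$, which forces $m\ge C'm_\ell$.

Evaluating $\psi_\ell$ at a maximizer of $T_p/\rho_p$, and using $\Psi_k\log(k/\Psi_k)\le k$, gives
\[
L(\Psi_k)=\Psi_k\log(en/k)+\Psi_k\log(k/\Psi_k)\le m_\ell.
\]
If $f<K\Psi_k$, then $f+1\le2K\Psi_k$. Hence $c_0m<L(f+1)\le2KL(\Psi_k)\le2Km_\ell$, a contradiction. Finally, if $f<k$, then $1-H_f=T_{f+1}\le\Psi_k\rho_{f+1}\le\Psi_k/(f+1)\le1/K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:init}]
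Choose $\delta\le1/8$ and $K\ge2$ with $\delta+\sqrt{8\delta+2/K}\le\eta$. Take $C\ge2K/c_0$, so that Lemma~\ref{lem:f} applies.

\emph{Concentration.} Put $b_i=\a_i^*\x$. Then $\E[\a_i\a_i^*\mid b_i]=|b_i|^2\x\x^*+\I-\x\x^*$. The variables $|b_i|^2$ are standard exponentials, so
\[
\E\Y=\E\big||b_1|^2-|b_2|^2\big|\,\x\x^*=\x\x^*.
\]
Let $\W=\Y-\x\x^*$. Apply Lemma~\ref{lem:conc} to each nonempty index set $S$, with $t=4L(|S|)$. Since $\binom ns\le e^{L(s)}$, with probability at least $1-2n(en)^{-3}$ all $S$ satisfy
\begin{equation}\label{eq:W}
\|\W_{S,S}\|\le C_1\big(\sqrt{L(|S|)/m}+L(|S|)/m\big),
\end{equation}
where $C_1$ is absolute.

Let $s$ be a size used by the algorithm. If $H_s\ge1/2$, then $L(s)/m\le c_0\le4c_0H_s^2$. If $H_s<1/2$, then $s<f$ by Lemma~\ref{lem:f}. Hence $f<n$ and $\ell\le s<k$. As $T_s>1/2$ and $\rho_s\le H_s/s$, we get $\psi_\ell(s)\ge s/(2H_s^2)$. Therefore
\[
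L(s)/m\le2H_s^2m_\ell/m\le(2/C)H_s^2.
\]
Also $L(|S|)\le3L(s)$ for $|S|\le3s$. Thus, for $c_0$ small and $C$ large, \eqref{eq:W} gives
\begin{equation}\label{eq:W2}
\|\W_{S,S}\|\le\delta H_s\qquad\text{whenever }|S|\le3s.
\end{equation}

\emph{Invariant.} We claim that the vector $\v$ at size $s$ satisfies
\begin{equation}\label{eq:inv}
|\x^*\v|\ge(1-4\delta)\sqrt{H_s}.
\end{equation}
For the seed, compare $\v$ with the normalized restriction of $\x$ to its $s$ largest entries. By \eqref{eq:W2}, $|\x^*\v|^2\ge(1-2\delta)H_s$, which implies \eqref{eq:inv}.

Assume \eqref{eq:inv}, and let $s'\le2s$ be the next size. Write $\w=\Y\v/(\x^*\v)=\x+\bxi$. By \eqref{eq:W2} and \eqref{eq:inv}, $\|\bxi_S\|\le2\delta\sqrt{H_s}$ whenever $|S|\le s'$. Let $S'=\mathcal C(\w,s')$. Comparing $S'$ with $\mathcal C(\x,s')$ gives
\[
\|\w_{S'}\|\ge\sqrt{H_{s'}}-2\delta\sqrt{H_s}.
\]
The next vector $\v'$ is a unit multiple of $\w_{S'}$. Hence
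\[
|\x^*\v'|\ge\|\w_{S'}\|-\|\bxi_{S'}\|\ge(1-4\delta)\sqrt{H_{s'}},
\]
which proves the claim.

At $s=f$ we obtain $\dist(\v,\x)^2=2-2|\x^*\v|\le8\delta+2/K$. By Lemma~\ref{lem:conc}, $\big|\|\y\|/\sqrt m-1\big|\le\delta$ except with probability $2e^{-c\delta^2m}$. Since $m\ge C\log(en)$, the total failure probability is at most $n^{-2}/2$ for large $C$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ref}}
Let $\mathcal F$ be the family of sets $\supp(\x)\cup F$ with $|F|\le2f$. The true support is fixed, so it costs nothing in a union bound:
\begin{equation}\label{eq:fam}
|\mathcal F|\le e^{2L(f)}\le e^{2c_0m},\qquad |\Omega|\le k+2f\le3c_0m\quad\text{for }\Omega\in\mathcal F.
\end{equation}
The following proposition is proved in Appendix~\ref{app:lin}.

\begin{prop}[Local linearization]\label{prop:lin}
There are absolute $\eta,c_1>0$ such that, if $c_0\le c_1$ and $k\le c_0m$, the following holds with probability at least $1-Ce^{-cm}$. For every $\Omega\in\mathcal F$ and every $\z$ supported on $\Omega$ for which $\h=\x-\z$ has $\|\h\|\le\eta$ and $\x^*\h\in\mathbb R$,
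\begin{gather}
\big\|(\A^*\r(\z)/m)_\Omega-\tfrac12(\h+\x\x^*\h)\big\|\le0.01\|\h\|,\label{eq:lin1}\\
0.4\|\h\|\le\|\r(\z)\|/\sqrt m\le1.1\|\h\|.\label{eq:lin2}
\end{gather}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:ref}]
Work on the event of Proposition~\ref{prop:lin}. Suppose that $\dist(\z,\x)\le\eta$ and that the set $F=\supp(\z)\setminus\supp(\x)$ has at most $f$ elements. We show that the next iterate $\z^+$ has the same properties, and that the distance shrinks by a factor $3/4$.

The update commutes with a global phase, so assume $\x^*\z\ge0$. Then $\h=\x-\z$ satisfies $\|\h\|=\dist(\z,\x)$ and $\x^*\h\in\mathbb R$. Write $\z+\A^*\r(\z)/m=\x+\bxi$. For every $\Omega\in\mathcal F$ containing $F$, \eqref{eq:lin1} gives
\begin{equation}\label{eq:xi}
\|\bxi_\Omega\|\le\tfrac12\|(\I-\x\x^*)\h\|+0.01\|\h\|\le0.51\|\h\|.
\end{equation}
If $f=n$, take $\Omega=\{1,\dots,n\}$, and we are done. Otherwise, by \eqref{eq:lin2}, the threshold satisfies
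\[
0.8\|\h\|\le\theta\sqrt f\le2.2\|\h\|.
\]

Suppose a set $F'$ of $f$ indices outside $\supp(\x)$ survived the thresholding. Applying \eqref{eq:xi} to $\supp(\x)\cup F\cup F'$ would give
\[
0.64\|\h\|^2\le f\theta^2<\|\bxi_{F'}\|^2\le0.51^2\|\h\|^2,
\]
which is impossible. So fewer than $f$ wrong indices survive, and some $\Omega\in\mathcal F$ contains both $F$ and $\supp(\z^+)$.

A retained coordinate has error $|\xi_j|$. A discarded coordinate has error $|x_j|\le\theta+|\xi_j|$, so either $|x_j|\le4\theta$ or $|x_j|\le\frac43|\xi_j|$. By \eqref{eq:tail} and \eqref{eq:xi},
\[
\|\z^+-\x\|^2\le\tfrac{16}9\|\bxi_\Omega\|^2+16\Psi_k\theta^2
\le\Big(0.4624+77.44\,\frac{\Psi_k}f\Big)\|\h\|^2\le\tfrac9{16}\|\h\|^2.
\]
The theorem follows by induction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\begin{proof}
Take $\eta<1$ and $c_1$ from Theorem~\ref{thm:ref}, and then $c_0\le c_1$ small enough for Theorem~\ref{thm:init}. For large $C$, Lemma~\ref{lem:f} with $K=1000$ verifies the hypotheses of Theorem~\ref{thm:ref}. Its failure probability is at most $n^{-2}/2$, because $m\ge C\log(en)$. Theorem~\ref{thm:ref} holds for all starting points at once, so the two stages may use the same samples.
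\end{proof}

\subsection{Proof of Proposition~\ref{prop:dim}}
\begin{proof}
Modulo global phase, the signals form a torus of dimension $k-1$. The map from this torus to $(y_i^2)_{i\le m}$ is real analytic. Outside a closed null set it has constant rank, at most $m<k-1$. By the rank theorem, it is locally independent of one coordinate in a suitable chart. A decoder is correct at no more than one point of each line in that coordinate direction. Fubini's theorem finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ld}}
In the setting of \eqref{eq:ens}, put
\[
\bar H=H_{\max\{p,\ell\}},\qquad \mu=\rho_p/T_p=\|\u\|_\infty^2,
\]
and let $E(j)$ be the sum of the $j$ largest values of $|u_i|^2$. The ratio $E(j)/j$ is nonincreasing, and
\begin{equation}\label{eq:E}
\mu\bar H=1/\Psi_\ell,\qquad E(j)\le\min\{1,j\mu\},\qquad E(\ell)\le2\bar H.
\end{equation}
For the last bound, either $T_p\ge1/2$ and $E(\ell)\le2H_\ell$, or $H_{p-1}>1/2$.

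The variable $\omega=(\a_{\rm h},y)$ has the same law under $P_\u$ and $Q$. Under $Q$ it is independent of $\a_{\rm t}$. Thus the real space $L^2(Q)$ is the orthogonal sum of the spaces $\mathcal V_d$ spanned by Hermite polynomials of degree $d$ in $\a_{\rm t}\in\mathbb R^{2N}$, with coefficients square-integrable in $\omega$. The next proposition is proved in Appendix~\ref{app:her}.

\begin{prop}[Hermite components]\label{prop:her}
There are $\Lambda_{\u,d}\in\mathcal V_d$ such that $\E_{P_\u}g=\langle\Lambda_{\u,d},g\rangle_Q$ for all $g\in\mathcal V_d$. They satisfy
\[
|\langle\Lambda_{\u,d},\Lambda_{\u',d}\rangle_Q|\le\gamma_d\,|\u^*\u'|^d,
\qquad\text{where}\quad\gamma_0=1,\quad\gamma_1\le C\bar H,\quad\gamma_d\le d+1.
\]
Moreover, $\u\mapsto\Lambda_{\u,1}$ extends to a real-linear map on $\C^N$ with $\|\Lambda_{\v,1}\|_Q^2=\gamma_1\|\v\|^2$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:ld}]
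Let $\u,\u'$ be independent copies, and put $R=\u^*\u'$. On $\mathcal V_{d_1}\otimes\dots\otimes\mathcal V_{d_m}$, expectation under $\mathbf P$ is represented by $\E_\u\bigotimes_i\Lambda_{\u,d_i}$. On the component with all $d_i=0$, the two laws agree. By Cauchy--Schwarz and Proposition~\ref{prop:her},
\begin{equation}\label{eq:adv}
(\E_{\mathbf P}g-\E_{\mathbf Q}g)^2\le\E\,\Phi(|R|)\cdot\Var_{\mathbf Q}g,\qquad
\Phi(r)=\sum_{1\le d_1+\dots+d_m\le D}\ \prod_{i=1}^m\gamma_{d_i}r^{d_i}.
\end{equation}

Let $J=|\supp(\u)\cap\supp(\u')|$. Then $|R|\le E(J)$. Since $N\ge n/2$,
\[
\P(J\ge j)\le\binom kj(k/N)^j\le(2n^{-2\epsilon})^j.
\]
The function $\Phi$ is nondecreasing and $\Phi(0)=0$. It therefore suffices to prove
\begin{equation}\label{eq:goal}
\log\Phi(E(j))\le\epsilon j\log n\qquad\text{for all }j\ge1,
\end{equation}
for then $\E\,\Phi(|R|)\le\sum_{j\ge1}(2n^{-\epsilon})^j\le4n^{-\epsilon}$.

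Put $\Gamma(r)=\sum_d\gamma_dr^d$. For $0<\theta\le1$ with $\theta r<1$,
\begin{equation}\label{eq:tilt}
\log\Phi(r)\le D\log(1/\theta)+m\log\Gamma(\theta r).
\end{equation}
We have $\Gamma(r)\le(1-r)^{-2}$ for $r<1$, and $\Gamma(r)\le1+\gamma_1r+8r^2$ for $r\le1/2$. In particular,
\begin{equation}\label{eq:Gamma}
\log\Gamma(r)\le C\bar Hr\qquad\text{for }r\le\min\{1/2,2\bar H\}.
\end{equation}
We apply \eqref{eq:tilt} with $r=E(j)$ in three cases.

\begin{itemize}
\item {\bf Case 1:} $j\ge\ell$. Take $\theta=\ell/(2j)$. Then $\theta E(j)\le E(\ell)/2\le\min\{1/2,\bar H,\ell\mu\}$. By \eqref{eq:Gamma} and \eqref{eq:E},
\[
\log\Phi(E(j))\le2Dj/\ell+Cm\ell/\Psi_\ell.
\]

\item {\bf Case 2:} $j<\ell$ and $E(j)\le1/2$. Take $\theta=1$. Since $E(j)\le\min\{2\bar H,j\mu\}$,
\[
\log\Phi(E(j))\le Cmj/\Psi_\ell.
\]

\item {\bf Case 3:} $j<\ell$ and $E(j)>1/2$. By \eqref{eq:E}, $\bar H>1/4$ and $j\mu>1/2$, so $\Psi_\ell<8j$. Take $1-\theta=(2+\ell/\Psi_\ell)^{-1}$. Then $\log(1/\theta)\le2(1-\theta)\le2\Psi_\ell/\ell$, and
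\[
\log\Phi(E(j))\le2D\Psi_\ell/\ell+2m\log(2+\ell/\Psi_\ell)\le4c\epsilon\Psi_\ell\log n.
\]
\end{itemize}
By \eqref{eq:ldhyp}, each of the three bounds is at most $Cc\,\epsilon j\log n$. A small enough $c$ gives \eqref{eq:goal}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sq}}
Now $\ell=1$, and \eqref{eq:E} gives $\mu\le2\bar H$ and $\mu^2\le2/\Psi$. For a set $B$ of vectors $\u$, let $P_B=\E[P_\u\mid\u\in B]$. Each $P_\u$ is singular with respect to $Q$. The next proposition, proved in Appendix~\ref{app:mix}, shows that a mixture over any large set is nevertheless close to $Q$.

\begin{prop}[Large mixtures]\label{prop:mix}
Let $k\le n/2$, and let $s\ge1$ be an integer with $s\mu\le1/20$. If $\P(\u\in B)\ge e^{-s}$, then $P_B$ has a density with respect to $Q$, and
\[
\chi^2(P_B\|Q)\le Cs^2/\min\{n,\Psi\}.
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:sq}]
Put $s=\lfloor c\sqrt{\min\{n,\Psi\}/M}\rfloor$. If $s=0$, the claimed bound exceeds $1$. Otherwise, for small $c$, we have $s\mu\le1/20$, and the bound in Proposition~\ref{prop:mix} is at most $1/(2M)$.

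Fix a query $q$, and put $q_0=\E_Qq$, $q_\u=\E_{P_\u}q$ and $\Delta=|q_\u-q_0|$. If $q_0$ is not a valid answer for $P_\u$, then $\Delta>1/M$ and $\Delta^2>q_\u(1-q_\u)/M$. Hence
\[
\Var_Qq\le q_0(1-q_0)\le q_\u(1-q_\u)+\Delta<2M\Delta^2.
\]
Let $B$ be the set of such $\u$ with $q_\u>q_0$. If $\P(\u\in B)\ge e^{-s}$, then Cauchy--Schwarz gives the contradiction
\[
\sqrt{\Var_Qq/(2M)}<\E_{P_B}q-q_0\le\sqrt{\chi^2(P_B\|Q)\Var_Qq}\le\sqrt{\Var_Qq/(2M)}.
\]
The same applies to $q_\u<q_0$. So $q_0$ is a valid answer except with probability $2e^{-s}$ over $\u$.

Let the oracle return $q_0$ whenever it is valid, and $q_\u$ otherwise. Fix the internal randomness of the algorithm. If every answer is $q_0$, the queries and the output do not depend on $\u$. The actual run differs from this one with probability at most $2N_qe^{-s}$. A fixed output equals $\supp(\x)$ with probability at most $\binom N{k-p+1}^{-1}\le1/N\le2/n$. Since $2e<6$, the theorem follows.
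\end{proof}

\section{Discussion}\label{sec:disc}

\subsection{Sampling Complexity}
Let $\Sigma=\max_{p\le k}p/H_p^2$ be the factor in \eqref{eq:sep}. Then
\begin{equation}\label{eq:Sigma}
\Sigma/4\le\max\{k,\Psi\}\le4\Sigma.
\end{equation}
For the left inequality, $p/H_p^2\le4k$ when $H_p\ge1/2$, and $p/H_p^2\le2\psi_1(p)$ otherwise. For the right one, note that $k\le\Sigma$. Given $p$, put $q=p+\lfloor H_p/\rho_p\rfloor$, so that $H_q\le2H_p$. If $q\le k$, then $\psi_1(p)\le1/(\rho_pH_p)\le4q/H_q^2$. If $q>k$, then $H_p\ge1/2$ and $\psi_1(p)\le2k$.

Since $H_p/p$ is nonincreasing and at least $1/k$, we have $p/H_p^2\le q^2/H_q^2$ for $p\le q$, and $p/H_p^2\le k/H_q$ for $p\ge q$. Thus \eqref{eq:ours} is never worse than \eqref{eq:sep} or \eqref{eq:gesp}. Taking $q=\bar s$ gives $m=O(\min\{n,\max\{\bar s^2,k\}\log n\})$. This is at most \eqref{eq:spr}, and it requires no assumption on $\rho_k$.

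Table~\ref{tab:cmp} gives examples. For $\rho_p\propto p^{-\alpha}$ with fixed $0\le\alpha<1$, we have $H_p\asymp(p/k)^{1-\alpha}$. So $\psi_1(p)\asymp p^{2\alpha-1}k^{2-2\alpha}$ for $p\le k/2$, and $\psi_1(p)=O(k)$ for larger $p$. The minimum in \eqref{eq:gesp} occurs at $q\asymp k^{\alpha/(1+\alpha)}$. The improvement is polynomial for every $0<\alpha<1$. For $\rho_p\propto2^{-p}$, we have $\Psi\le4$.

\begin{table}[h]
\centering
\caption{Sufficient numbers of samples, up to constants}\label{tab:cmp}
\begin{tabular}{lllll}
\toprule
Profile $\rho_p$ & SPR \cite{SPR} & \cite{CJF,ESP} & gESP \cite{gESP} & Theorem~\ref{thm:main}\\
\midrule
$p^{-\alpha}$, $0\le\alpha\le1/2$ & $k^2\log n$ & $k^{2-\alpha}\log n$ & $k^{2/(1+\alpha)}\log n$ & $k^{2-2\alpha}\log n$\\
$p^{-\alpha}$, $1/2<\alpha<1$ & $k^2\log n$ & $k^{2-\alpha}\log n$ & $k^{2/(1+\alpha)}\log n$ & $k\log n$\\
$2^{-p}$ & not covered & $k\log n$ & $k\log n$ & $k+\log n$\\
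\bottomrule
\end{tabular}
\end{table}

\subsection{The Computational-to-Statistical Gap}
By \eqref{eq:Sigma}, $\Psi=O(k)$ holds exactly when
\begin{equation}\label{eq:crit}
H_p\gtrsim\sqrt{p/k}\qquad\text{for all }p\le k.
\end{equation}
Under this condition, $O(k\log n)$ samples suffice in polynomial time. The corresponding condition for gESP is the stronger $H_{\lceil\sqrt k\rceil}\gtrsim1$. Conversely, suppose $\Psi/k\to\infty$ and $k\le n^{1/2-\epsilon}$. Then Theorem~\ref{thm:ld} rules out low-degree tests with $O(k\log n)$ samples. In the low-degree sense, \eqref{eq:crit} therefore describes exactly the profiles for which the gap closes.

For a flat profile, $\Psi_\ell=k^2/\ell$ when $\ell\le k$. Time $n^{O(\ell)}$ then suffices with $O(k^2\ell^{-1}\log n)$ samples. For $k\le n^{1/2-\epsilon}$, statistics of degree $c\epsilon\ell\log n$ need that many samples up to a constant factor.

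\subsection{Scope of the Lower Bounds}
Theorem~\ref{thm:ld} is about a testing problem, and Theorem~\ref{thm:sq} allows an adversarial oracle. We compare the thresholds of these models with the sample size of Algorithm~\ref{alg}, and do not claim that the algorithm itself belongs to either model. Such barriers can also fail to predict the truth. For example, lattice methods solve noiseless real phase retrieval from $n+1$ samples \cite{SZB}; see also \cite{JV}. We know of no method of this kind that beats \eqref{eq:ours} by an unbounded factor for unknown continuous coefficients when $m\ll n$.

\section{Conclusion}\label{sec:conc}
For every energy profile, $O(\min\{n,k+\Psi\log n\})$ phaseless Gaussian samples suffice for polynomial-time recovery. Dimension counting, low-degree tests and statistical queries give corresponding lower bounds for the same profile. Two questions remain open.
\begin{itemize}
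\item For $k>n^{1/2-\epsilon}$, our upper and lower bounds may differ by a factor of order $\log^3n$.
\item We do not derive the barrier from a standard hardness assumption such as planted clique. A reduction that produces exactly noiseless samples would be needed.
\end{itemize}

\appendices

\section{Proof of Proposition~\ref{prop:lin}}\label{app:lin}
Put $b_i=\a_i^*\x$, $\sigma_i=\ph(b_i)$ and $\w_i=\sigma_i\a_i$. Then $\w_i=|b_i|\x+\g_i$, where $\g_i\sim\mathcal{CN}(\mathbf0,\I-\x\x^*)$ is independent of $b_i$. Hence, for $\x^*\h\in\mathbb R$,
\begin{equation}\label{eq:mean}
\E\big[\w_i\Re(\w_i^*\h)\big]=\x\x^*\h+\tfrac12(\I-\x\x^*)\h=\tfrac12(\h+\x\x^*\h).
\end{equation}

Let $\kappa\in(0,1/4)$ be a small absolute constant, fixed below, and put $\eta=\kappa^3$. If $c_1$ is small enough in terms of $\kappa$, then with probability at least $1-Ce^{-cm}$ the following hold for all $\Omega\in\mathcal F$.
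\begin{enumerate}
\item[(a)] $\|\A_\Omega\|\le1.1\sqrt m$.
\item[(b)] On vectors supported on $\Omega$, the real-linear map $\h\mapsto m^{-1}\sum_i(\w_i)_\Omega\Re(\w_i^*\h)$ is within $1/200$ of its mean in operator norm.
\item[(c)] At most $2\kappa^2m$ indices $i$ have $|b_i|\le\kappa$.
\item[(d)] $\|\A_{B,\Omega}\|^2\le C_2\kappa^2\log(1/\kappa)\,m$ for all $B$ with $|B|\le4\kappa^2m$, where $C_2$ does not depend on $\kappa$.
\end{enumerate}
Items (a) and (b) follow from Lemma~\ref{lem:conc} and \eqref{eq:fam}, with $t$ a small multiple of $m$. For (b), view $(\w_i)_\Omega$ as a vector in $\mathbb R^{2|\Omega|}$. Item (c) is Chernoff's bound, as $\P(|b_i|\le\kappa)\le\kappa^2$. For (d), Lemma~\ref{lem:conc} gives $\|\A_{B,\Omega}\|^2\le C(|B|+|\Omega|+t)$ except with probability $2e^{-t}$. There are at most $\exp(4\kappa^2m\log(e/(4\kappa^2)))$ sets $B$. Take $c_1\le\kappa^2$ and $t=C\kappa^2\log(1/\kappa)m$.

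Now take $\z$ and $\h$ as in the statement, and put $\zeta_i=\a_i^*\h$. The residual has entries
\[
r_i=(|b_i|-|b_i-\zeta_i|)\ph(b_i-\zeta_i),\qquad\text{so}\qquad|r_i|\le|\zeta_i|.
\]
Let $\Delta_i=r_i-\sigma_i\Re(\bar\sigma_i\zeta_i)$. We always have $|\Delta_i|\le2|\zeta_i|$. If $|\zeta_i|\le|b_i|/2$, then
\begin{equation}\label{eq:Delta}
|\Delta_i|\le3|\zeta_i|^2/|b_i|.
\end{equation}
To see this, rotate so that $b=b_i>0$, and write $\zeta=\zeta_i$. Then
\[
\big|b-|b-\zeta|-\Re\zeta\big|=\frac{(\Im\zeta)^2}{|b-\zeta|+\Re(b-\zeta)}\le\frac{|\zeta|^2}b,
\qquad|\ph(b-\zeta)-1|\le\frac{2|\zeta|}b,
\]
and \eqref{eq:Delta} follows.

Let $B$ consist of the indices with $|b_i|\le\kappa$ or $|\zeta_i|>\kappa^2$. By (a), at most $1.21m\eta^2/\kappa^4\le2\kappa^2m$ indices are of the second kind. With (c), this gives $|B|\le4\kappa^2m$. Outside $B$, \eqref{eq:Delta} gives $|\Delta_i|\le3\kappa|\zeta_i|$. By (a) and (d),
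\[
\sum_i|\Delta_i|^2\le\big(11\kappa^2+4C_2\kappa^2\log(1/\kappa)\big)m\|\h\|^2\le m\|\h\|^2/250^2,
\]
once $\kappa$ is fixed small enough.

Finally, $\A^*\r(\z)=\sum_i\w_i\Re(\w_i^*\h)+\sum_i\a_i\Delta_i$. By (a), (b) and \eqref{eq:mean}, the left side of \eqref{eq:lin1} is at most $(1/200+1.1/250)\|\h\|\le0.01\|\h\|$. The upper bound in \eqref{eq:lin2} follows from $|r_i|\le|\zeta_i|$ and (a). For the lower bound, \eqref{eq:lin1} and (a) give
\[
0.49\|\h\|\le\|(\A^*\r(\z)/m)_\Omega\|\le1.1\|\r(\z)\|/\sqrt m.
\]
This completes the proof.\hfill$\square$

\section{Proof of Proposition~\ref{prop:her}}\label{app:her}
The joint law of $(\omega,\tau)$ in \eqref{eq:null} does not depend on $\u$. Let $\phi_{d,0},\dots,\phi_{d,d}$ be an orthonormal basis of the degree-$d$ Hermite polynomials on $\C\cong\mathbb R^2$, under $\mathcal{CN}(0,1)$. Define
\[
G_d(\omega,\cdot)=\sum_{i=0}^d\E[\phi_{d,i}(\tau)\mid\omega]\,\phi_{d,i}(\cdot),\qquad
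\Lambda_{\u,d}=G_d(\omega,\a_{\rm t}^*\u),\qquad\gamma_d=\|\Lambda_{\u,d}\|_Q^2.
\]
By Jensen's inequality, $\gamma_d=\sum_i\E\big(\E[\phi_{d,i}(\tau)\mid\omega]\big)^2\le d+1$, and $\gamma_0=1$.

Choose orthonormal coordinates of $\C^N$ whose first direction is $\u$. Under $P_\u$, the other coordinates of $\a_{\rm t}$ are Gaussian and independent of $(\omega,\tau)$. So a Hermite product of positive degree in those coordinates has conditional mean zero given $\omega$. The remaining basis elements of $\mathcal V_d$ are the $\phi_{d,i}(\a_{\rm t}^*\u)$. This proves the representation of $\E_{P_\u}$.

Let $R=\u^*\u'$. Under $Q$, we have $\a_{\rm t}^*\u'=R\,\a_{\rm t}^*\u+\sqrt{1-|R|^2}\,w$, with $w$ an independent standard Gaussian. Mehler's formula gives
\[
\E_Q[\Lambda_{\u',d}\mid\omega,\a_{\rm t}^*\u]=|R|^d\,G_d\big(\omega,\ph(R)\,\a_{\rm t}^*\u\big).
\]
Cauchy--Schwarz and rotation invariance yield the bound $\gamma_d|R|^d$.

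For $d=1$, we have $\Lambda_{\u,1}=2\Re\big(\overline{\E[\tau\mid\omega]}\,\a_{\rm t}^*\u\big)$. This is real-linear in $\u$, and $\gamma_1=2\,\E|\E[\tau\mid\omega]|^2$. It remains to bound $\gamma_1$.

If $T_p<1/2$, then $\gamma_1\le2\le4H_{p-1}$. Otherwise, put $\xi=\a_{\rm h}^*\x_{\rm h}\sim\mathcal{CN}(0,H_{p-1})$ and $b=\xi+\sqrt{T_p}\,\tau$. Given $\omega$, the variable $b$ lies on the circle $|b|=y$, with density proportional to $\exp(2\Re(\bar b\xi)/T_p)$. Pairing $b$ with $-b$ gives
\[
|\E[b\mid\omega]|\le y\tanh(2y|\xi|/T_p)\le4y^2|\xi|.
\]
Hence $|\E[\tau\mid\omega]|\le\sqrt2\,(4y^2+1)|\xi|$. Since $y^2$ is a standard exponential, Cauchy--Schwarz gives $\gamma_1\le C(\E|\xi|^4)^{1/2}\le CH_{p-1}\le C\bar H$.\hfill$\square$

\section{Proof of Proposition~\ref{prop:mix}}\label{app:mix}
Let $R=\u^*\u'$ for independent, unconditioned copies. Given the positions, $R=\sum_jc_je^{\mathsf j\vartheta_j}$, where $\mathsf j^2=-1$ and the $\vartheta_j$ are independent uniform angles. The coefficients $c_j=|u_j||u'_j|$ satisfy $c_j\le\mu$ and $\sum_jc_j\le1$. We first prove
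\begin{equation}\label{eq:mom}
\|R\|_{4s}^2\le Cs(1/N+s\mu^2),\qquad\big\|(1-|R|)^{-1}\big\|_{4s}\le C.
\end{equation}

\emph{Positive moments.} Khintchine's inequality gives $\|R\|_{4s}^2\le Cs\|V\|_{2s}$, where $V=\sum_jc_j^2$. In law, $V=\sum_j\nu_j\nu_{\pi(j)}$. Here $\pi$ is a uniform permutation of $\{1,\dots,N\}$, and $\nu_1,\dots,\nu_N$ are the squared magnitudes of $\u$, which sum to $1$.

For distinct $j_1,\dots,j_r$, Maclaurin's inequality gives $\E\prod_i\nu_{\pi(j_i)}\le N^{-r}$. Expand $V^b$ according to the number $r$ of distinct indices, and bound each repeated factor by $\mu^2$. A set of size $b$ has at most $\binom br b^{b-r}$ partitions into $r$ blocks. Therefore
\[
\E V^b\le\sum_{r=1}^b\binom br b^{b-r}\mu^{2(b-r)}N^{-r}\le(1/N+b\mu^2)^b.
\]
Taking $b=2s$ proves the first bound in \eqref{eq:mom}.

\emph{Negative moments.} Put $b=4s+1$, so that $4bc_j\le20s\mu\le1$. Let $K_0=\E(1-\cos\vartheta)^{-1/4}$ for a uniform angle $\vartheta$, and note that $1\le K_0<\infty$. The weighted inequality of arithmetic and geometric means gives
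\[
1-\Re R=\sum_jc_j(1-\cos\vartheta_j)+\Big(1-\sum_jc_j\Big)\ge\prod_j(1-\cos\vartheta_j)^{c_j}.
\]
By independence and Jensen's inequality, $\E(1-\Re R)^{-b}\le K_0^{4b}$. In particular, $|R|<1$ almost surely, since the law of $R$ is rotation invariant and $b>1/2$.

Put $\delta=1-|R|$. Given $|R|$, the argument of $R$ lies in $[-\delta,\delta]$ with probability $\delta/\pi$, and then $1-\Re R\le2\delta$. Hence $\E\,\delta^{-(b-1)}\le\pi2^bK_0^{4b}$. This proves the second bound in \eqref{eq:mom}.

\emph{The components of the mixture.} Let $\Lambda_d=\E[\Lambda_{\u,d}\mid\u\in B]$ and $\bar\u=\E[\u\mid\u\in B]$. For a unit vector $\v$, H\"older's and Khintchine's inequalities give
\[
|\v^*\bar\u|\le\P(\u\in B)^{-1/s}\,\|\v^*\u\|_s\le C\sqrt{s\mu}.
\]
By Proposition~\ref{prop:her} and \eqref{eq:E},
\[
\|\Lambda_1\|_Q^2=\gamma_1\|\bar\u\|^2\le C\bar Hs\mu=Cs/\Psi.
\]
For higher degrees, use $\sum_{d\ge2}(d+1)r^d\le3r^2/(1-r)^2$. The event $\{\u,\u'\in B\}$ has probability at least $e^{-2s}$. Proposition~\ref{prop:her}, H\"older's inequality and \eqref{eq:mom} give
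\[
\sum_{d\ge2}\|\Lambda_d\|_Q^2\le3\,\E\Big[\frac{|R|^2}{(1-|R|)^2}\,\Big|\,\u,\u'\in B\Big]
\le3e^2\|R\|_{4s}^2\,\big\|(1-|R|)^{-1}\big\|_{4s}^2\le C\Big(\frac sn+\frac{s^2}\Psi\Big).
\]
In the last step we used $N\ge n/2$ and $\mu^2\le2/\Psi$.

\emph{The density.} Thus $\Lambda=\sum_{d\ge0}\Lambda_d$ converges in $L^2(Q)$. The measures $P_B$ and $\Lambda\,dQ$ give the same integral to any bounded function of $\omega$ times a polynomial in $\a_{\rm t}$. Both have finite exponential moments of all orders in $\a_{\rm t}$. For $P_B$ this is because $\a_{\rm t}$ is Gaussian, and for $|\Lambda|\,dQ$ it follows from Cauchy--Schwarz. Expanding their Fourier transforms in power series shows that the two measures coincide. Hence
\[
\chi^2(P_B\|Q)=\sum_{d\ge1}\|\Lambda_d\|_Q^2\le Cs^2/\min\{n,\Psi\},
\]
as claimed.\hfill$\square$

\end{document}
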